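\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ut}{U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\kil}{\mathrm{B}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\Scomplex}{\mathrm{S}_{\C}(\R^{2n+2})}
\newcommand{\Squaternionic}{\mathrm{S}_{\mathbb H}(\C^{2n+2})}

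\title[Spectrally distinguishing symmetric spaces]{Spectrally distinguishing the symmetric spaces of complex and quaternionic structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Lauret and Rodr\'iguez: the Laplace spectrum separates the $\SO(2n+1)$-invariant metrics on $\SO(2n+2)/\Ut(n+1)$, and it singles out each symmetric metric among the $\SU(2n+1)$-invariant metrics on $\SU(2n+2)/\Sp(n+1)$.

The first theorem follows by comparing sums of small eigenvalues, and the second from a dimension count and the inequality of arithmetic and geometric means. Neither proof needs a description of the spectrum of the non-symmetric metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold, $\Delta_g$ its Laplace--Beltrami operator, and $\lambda_1(g)$ the smallest positive eigenvalue of $\Delta_g$. Two metrics are \emph{isospectral} if they have the same eigenvalues with the same multiplicities. Such metrics need not be isometric, but one expects a symmetric space of compact type to be recognizable from its spectrum, at least among the homogeneous metrics on the same manifold.

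This expectation has been confirmed in several cases. Gordon, Schueth and Sutton~\cite{GSS} showed that a bi-invariant metric on a compact Lie group is spectrally isolated among the left-invariant ones, and Lauret~\cite{La} obtained uniqueness among all left-invariant metrics for $\Sp(n)$. Bettiol, Lauret and Piccione~\cite{BLP} settled the spaces of rank one.

In higher rank, two infinite families of non-group type are known to carry non-symmetric homogeneous metrics (see \cite{On,Ke}). They are the spaces of complex and of quaternionic structures,
\begin{align*}
\Scomplex&=\frac{\SO(2n+2)}{\Ut(n+1)}=\frac{\SO(2n+1)}{\Ut(n)},\\[1mm]
\Squaternionic&=\frac{\SU(2n+2)}{\Sp(n+1)}=\frac{\SU(2n+1)}{\Sp(n)}.
\end{align*}
In each line, the \emph{symmetric metrics} are those invariant under the larger group. Our aim is to simplify the proofs of the main results of \cite[Thms.~1.5 and 1.6]{LR1}, which we state for every $n\geq1$.

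\begin{theorem}[Lauret and Rodr\'iguez]\label{thm:complex}
Isospectral $\SO(2n+1)$-invariant metrics on $\Scomplex$ are isometric.
\end{theorem}

\begin{theorem}[Lauret and Rodr\'iguez]\label{thm:quaternionic}
Let $g$ be an $\SU(2n+1)$-invariant metric and $\bar g$ a symmetric metric on $\Squaternionic$. If $g$ and $\bar g$ are isospectral, then they are isometric.
\end{theorem}

The proofs in \cite{LR1} use branching laws to list every eigenvalue of every invariant metric, and then minimize over the list. For Theorem~\ref{thm:complex}, the second eigenvalue and its multiplicity are also determined, with a separate analysis for $n=3$. For Theorem~\ref{thm:quaternionic}, the minimization runs over $2n$ integer parameters and occupies nine claims.

Here, Theorem~\ref{thm:complex} is deduced from a rough lower bound for the eigenvalues together with three explicit ones. For Theorem~\ref{thm:quaternionic}, we show that the first eigenspace of $g$ is so small that it has to coincide with that of $\bar g$, and that this forces $g=\bar g$. The invariant metrics on $\Squaternionic$ are never parametrized. In particular, the formula for their first eigenvalue found in \cite{LR1} is neither used nor recovered.

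Several of the ideas have earlier sources. As in \cite{LR1}, we exploit the volume and the multiplicity of $\lambda_1$. The splitting of the Laplacian in Section~\ref{sec:complex}, also used there, goes back to B\'erard-Bergery and Bourguignon~\cite{BB}. Lemma~\ref{lem:trace} carries the trace inequality of \cite[Prop.~3.1]{GSS} over to symmetric spaces by means of an observation of Takahashi~\cite{Ta}. Combining that inequality with a count of dimensions is Lauret's strategy for $\Sp(n)$ in \cite{La}, and a count of dimensions is also used for a Grassmannian in \cite[\S3]{LR2}.

Section~\ref{sec:spectra} collects the standard facts that we need and proves Lemma~\ref{lem:trace}. Sections~\ref{sec:complex} and \ref{sec:quaternionic}, which are independent of each other, contain the proofs of Theorems~\ref{thm:complex} and \ref{thm:quaternionic}.

\section{Spectra of homogeneous Riemannian manifolds}\label{sec:spectra}

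In this section we fix notation and give a criterion for a metric to be symmetric. Functions and representations are complex unless stated otherwise.

\subsection{General case}
Let $G$ be a compact connected Lie group, $H$ a closed subgroup, and $\fg=\fh\oplus\fp$ an $\Ad(H)$-invariant decomposition. A $G$-invariant metric $g$ on $G/H$ is given by an $\Ad(H)$-invariant inner product on $\fp$. Let $\{X_i\}$ be an orthonormal basis for it. The Peter--Weyl Theorem gives
\begin{equation}\label{eq:PW}
L^2(G/H)\simeq\bigoplus_{\pi}V_\pi^*\otimes V_\pi^H,
\end{equation}
where $(\pi,V_\pi)$ runs over the irreducible unitary representations of $G$ and $V_\pi^H$ is the subspace fixed by $H$. The group acts on the first factor of each summand, and $\Delta_g$ acts on the second one by
\begin{equation}\label{eq:Laplacian}
\Delta_g^\pi=-\sum_i\pi(X_i)^2\Big|_{V_\pi^H}
\end{equation}
(see e.g.\ \cite[Prop.~2.1]{BLP}). The eigenspaces of $\Delta_g$ are closed under complex conjugation, so they are self-dual $G$-modules. The trivial representation occurs only in the kernel of $\Delta_g$.

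By Weyl's law, isospectral metrics have the same volume. The Riemannian measures of two $G$-invariant metrics are proportional, so they are equal whenever the volumes are.

\subsection{Weights and Casimir operators}
Assume that $G$ is semisimple, and fix an $\Ad(G)$-invariant inner product on $\fg$ with orthonormal basis $\{Y_i\}$. The Casimir operator $C_G=-\sum_iY_i^2$ acts on the irreducible representation with highest weight $\Lambda$ by the scalar
\[
c_G(\Lambda)=\langle\Lambda,\Lambda+2\rho\rangle,
\]
where $\rho$ is half the sum of the positive roots. We will use two properties of the weights of this representation (see \cite[\S13.4 and \S21.3]{Hu}).
\begin{itemize}
\item[(W1)] Every weight $\nu$ satisfies $c_G(\nu)\leq c_G(\Lambda)$.
\item[(W2)] If $\nu$ is dominant and $\Lambda-\nu$ is a sum of positive roots, then $\nu$ is a weight. If $\alpha$ is a positive root with $\langle\Lambda,\alpha\rangle>0$, then $\Lambda-\alpha$ is a weight.
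\end{itemize}

\subsection{One eigenspace determines the metric}

\begin{lemma}\label{lem:trace}
Let $(M,\bar g)$ be an irreducible symmetric space of compact type, and let $\bar E$ be the eigenspace of $\Delta_{\bar g}$ for an eigenvalue $\lambda>0$. If a metric $g$ has the same Riemannian measure as $\bar g$, and $\Delta_gf=\lambda f$ for all $f\in\bar E$, then $g=\bar g$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_m$ be an $L^2$-orthonormal basis of $\bar E$ consisting of real functions. The tensor $\sum_jdf_j\otimes df_j$ does not depend on this basis, so it is preserved by the isometries of $\bar g$. Since the isotropy representation is irreducible, it equals $c\,\bar g$ for some constant $c>0$. Therefore
\[
m\lambda=\sum_j\int_M|df_j|_g^2=c\int_M\tr_g\bar g .
\]
The same identity for $\bar g$ reads $m\lambda=c\int_M\dim M$, so $\tr_g\bar g$ has mean value $\dim M$. At each point, the eigenvalues of $\bar g$ relative to $g$ are positive, and their product is $1$ because the measures agree. By the inequality of arithmetic and geometric means, $\tr_g\bar g\geq\dim M$, with equality only where $g=\bar g$. Hence $g=\bar g$ everywhere.
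\end{proof}

\section{The symmetric space of complex structures}\label{sec:complex}

In this section we prove Theorem~\ref{thm:complex}. For $n=1$ the invariant metrics are the round metrics on $S^2$, which are distinguished by their volumes. We therefore assume $n\geq2$.

\subsection{Homogeneous metrics}
Consider the groups
\[
G=\SO(2n+1)\supset K=\SO(2n)\supset H=\Ut(n)
\]
and the inner product $\kil(X,Y)=-\frac12\tr(XY)$ on $\fg$ and on $\fk$. Decompose orthogonally $\fg=\fk\oplus\fm$ and $\fk=\fh\oplus\fq$. The real $H$-modules $\fm\simeq\C^n$ and $\fq\simeq\ext2\C^n$ are irreducible, and they are inequivalent since $-\Id\in H$ acts on them with opposite signs. Thus the $G$-invariant metrics on $\Scomplex=G/H$ are the metrics $g_{x,y}$ induced by
\[
\tfrac2x\,\kil|_\fm\oplus\tfrac4y\,\kil|_\fq,\qquad x,y>0 .
\]
The volume of $g_{x,y}$ is strictly decreasing in $x$ and in $y$.

Since $\fh$ annihilates $V_\pi^H$, formula \eqref{eq:Laplacian} becomes
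\[
\Delta^\pi_{g_{x,y}}=x\cdot\tfrac12(C_G-C_K)+y\cdot\tfrac14C_K .
\]
Splitting $V_\pi$ into irreducible $K$-modules, we obtain a basis of $V_\pi^H$ in which each vector lies in one of these modules. If $\Lambda$ is the highest weight of $\pi$ and $\mu$ is that of the $K$-module, then the vector has eigenvalue $ax+by$, where
\[
a=\tfrac12\big(c_G(\Lambda)-c_K(\mu)\big),\qquad b=\tfrac14c_K(\mu).
\]
Let $\Sigma$ be the multiset of the pairs $(a,b)$ arising from all non-trivial $\pi$, where each basis vector contributes $\dim V_\pi$ times. By \eqref{eq:PW}, the positive eigenvalues of $g_{x,y}$, with multiplicities, are the numbers $ax+by$ for $(a,b)\in\Sigma$. Note that $\Sigma$ does not depend on $x$ and $y$.

\subsection{Small eigenvalues}
The groups $G$ and $K$ share a maximal torus. In the usual coordinates on it,
\[
c_G(\nu)=\sum_{i=1}^n\nu_i(\nu_i+2n+1-2i),\qquad
c_K(\nu)=\sum_{i=1}^n\nu_i(\nu_i+2n-2i).
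\]

\begin{lemma}\label{lem:pairs}
Each $(a,b)\in\Sigma$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(i)] $a\geq n$ and $b=0$;
\item[(ii)] $a\geq1$ and $b=n-1$;
\item[(iii)] $a\geq2$ and $b\geq n-1$.
\end{enumerate}
Moreover, $\Sigma$ contains $(n,0)$ exactly $2n+1$ times, $(1,n-1)$ at least $n(2n+1)$ times, and $(2,2n-4)$ at least once.
\end{lemma}

\begin{proof}
The pairs with $\mu=0$ come from $K$-fixed vectors, that is, from functions on $G/K=S^{2n}$. For them $b=0$, and the numbers $2a$ form the positive spectrum of the unit sphere. Its least element is $2n$, with multiplicity $2n+1$.

Suppose that $\mu\neq0$, and recall that $\mu_1\geq\dots\geq\mu_{n-1}\geq|\mu_n|$. The corresponding $K$-module has a non-zero $H$-fixed vector. Since $H$ is transitive on $S^{2n-1}$, this module is not a space of spherical harmonics of positive degree, so $\mu_2\neq0$. Since $-\Id\in H$ acts on it by $(-1)^{\mu_1+\dots+\mu_n}$, the number $s=\sum_i|\mu_i|$ is even.

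Put $\nu=(\mu_1,\dots,\mu_{n-1},|\mu_n|)$. It is conjugate to $\mu$ under the Weyl group of $G$, so it is a weight of $\pi$. We have $c_K(\nu)=c_K(\mu)$ and $\nu_1\geq\nu_2\geq1$. Using (W1), we get
\[
2a\geq c_G(\nu)-c_K(\nu)=s,\qquad 4b=c_K(\nu)\geq(2n-1)+(2n-3),
\]
and the last inequality is an equality if $s=2$. This gives (ii) when $s=2$ and (iii) when $s\geq4$. In particular $b>0$, which settles the multiplicity of $(n,0)$.

Finally, $C_{\SO(m)}$ acts on $\ext p\C^m$ by $p(m-p)$. Let $\Omega\in\ext2\R^{2n}$ be the K\"ahler form. For $k=1,2$, the power $\Omega^k$ is a non-zero $H$-fixed vector in the $K$-submodule $\ext{2k}\C^{2n}$ of the non-trivial irreducible $G$-module $\ext{2k}\C^{2n+1}$. It yields the pair $(k,k(n-k))$, with multiplicity at least $\binom{2n+1}{2k}$.
\end{proof}

It follows at once that
\begin{equation}\label{eq:lambda1}
\lambda_1(g_{x,y})=\min\{nx,\;x+(n-1)y\}.
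\end{equation}

\subsection{Spectral uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Suppose that $g=g_{x,y}$ and $g'=g_{x',y'}$ are distinct and isospectral, with first eigenvalue $\lambda$. Their volumes agree, so we may assume that $x<x'$ and $y>y'$. Then $nx'>nx\geq\lambda$, and \eqref{eq:lambda1} gives $\lambda=x'+(n-1)y'$. By Lemma~\ref{lem:pairs}, the multiplicity of $\lambda$ is at least $n(2n+1)$. If $x+(n-1)y>\lambda$, the same lemma would give multiplicity $2n+1$ for $g$. Hence $\lambda=x+(n-1)y$ as well.

For $(a,b)\in\Sigma$, put $\delta=(n-1)a-b$. The corresponding eigenvalues of $g$ and $g'$ are
\[
ax+by=a\lambda-\delta y,\qquad ax'+by'=a\lambda-\delta y'.
\]
Let $\Sigma_0$ be the finite multiset of the pairs in $\Sigma$ with $ax'+by'<2\lambda$. We claim that $\delta\geq0$ on $\Sigma_0$. This is clear in cases (i) and (ii) of Lemma~\ref{lem:pairs}, and in case (iii) we have $\delta y'>(a-2)\lambda\geq0$. Furthermore, the pair $(2,2n-4)$ has $\delta=2$, and therefore lies in $\Sigma_0$. Since $y>y'$, we conclude that
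\[
\sum_{(a,b)\in\Sigma_0}(ax+by)<\sum_{(a,b)\in\Sigma_0}(ax'+by').
\]
The left side is a sum of $|\Sigma_0|$ terms of the positive spectrum of $g$. The right side is the sum of the $|\Sigma_0|$ smallest terms of the positive spectrum of $g'$. This is impossible, because the two spectra are equal.
\end{proof}

\section{The symmetric space of quaternionic structures}\label{sec:quaternionic}

In this section we prove Theorem~\ref{thm:quaternionic}. We write
\[
N=2n+1,\qquad G=\SU(N),\qquad H=\Sp(n),\qquad M=\Squaternionic=G/H,
\]
and we let $V=\C^N=\C^{2n}\oplus\C e$ be the standard representation of $G$, where $e$ is a unit vector fixed by $H$.

\subsection{The first eigenspace of a symmetric metric}
Let $\bar E$ be the eigenspace for $\lambda_1(\bar g)$, where $\bar g$ is a symmetric metric on $M$.

\begin{lemma}\label{lem:Ebar}
Each of $V$, $\ext2V$, $\Sym^2V$ and their duals has multiplicity one in $L^2(M)$. If $n\geq2$, then
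\[
\bar E\simeq V\oplus V^*\oplus\ext2V\oplus\ext2V^*
\]
as $G$-modules, and in particular $\dim\bar E=N(N+1)$.
\end{lemma}

\begin{proof}
As an $H$-module, $V$ is the sum of two inequivalent self-dual irreducible modules. Hence $V^H=\C e$ and $\dim(V\otimes V)^H=2$. The latter space is spanned by $e\otimes e\in\Sym^2V$ and the symplectic bivector in $\ext2\C^{2n}$. The first assertion now follows from \eqref{eq:PW}.

Let $\bar G=\SU(2n+2)$, with fundamental weights $\omega_1,\dots,\omega_{2n+1}$. By the Cartan--Helgason Theorem (see \cite[\S12.3.3]{GW}), $L^2(M)$ is the sum, without repetitions, of the irreducible $\bar G$-modules whose highest weights are non-negative integer combinations of $\omega_2,\omega_4,\dots,\omega_{2n}$. The operator $\Delta_{\bar g}$ is a positive multiple of $C_{\bar G}$. For dominant weights one has $c_{\bar G}(\Lambda+\Lambda')\geq c_{\bar G}(\Lambda)+c_{\bar G}(\Lambda')$, and $c_{\bar G}(\omega_p)$ is proportional to $p(2n+2-p)$. Thus $\lambda_1(\bar g)$ is attained exactly at $\omega_2$ and $\omega_{2n}$. These weights are distinct for $n\geq2$, and they correspond to $\ext2\C^{2n+2}$ and its dual. It remains to note that $\ext2(V\oplus\C)\simeq\ext2V\oplus V$.
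\end{proof}

\subsection{Small representations}

\begin{lemma}\label{lem:small}
Let $n\geq2$, and let $E$ be a self-dual $G$-module of dimension $N(N+1)$. Then each non-trivial irreducible submodule $W$ of $E$ is equivalent to the adjoint representation, or to one of $V$, $\ext2V$, $\Sym^2V$ and their duals.
\end{lemma}

\begin{proof}
We write weights as elements of $\Z^N$ modulo $(1,\dots,1)$, so that the Weyl group permutes the entries. Call a weight \emph{large} if its entries take at least three values. If two of these values occur $i$ and $j$ times, then $i+j<N$, and the orbit of the weight has at least
\[
\tbinom Ni\tbinom{N-i}j\geq\tbinom Ni(N-i)=N\tbinom{N-1}i\geq N(N-1)
\]
elements. Since $2N(N-1)>\dim E$, the module $E$ has at most one orbit of large weights, counted with multiplicity.

Suppose first that $W$ is self-dual. Its highest weight then has the form
\[
\Lambda=(a_1,\dots,a_n,0,-a_n,\dots,-a_1),\qquad a_1\geq1.
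\]
By (W2), the highest root $\theta=(1,0,\dots,0,-1)$ is a weight of $W$. Both $\Lambda$ and $\theta$ are large and dominant, so $\Lambda=\theta$, and $W$ is the adjoint representation.

Suppose now that $W$ is not self-dual. Then $E$ contains $W\oplus W^*$, so $W$ has no large weight. Its highest weight is therefore $(m,\dots,m,0,\dots,0)$, with $k$ entries equal to $m\geq1$. Replacing $W$ by $W^*$ if necessary, we may assume $k\leq n$. If $m\geq2$, then by (W2)
\[
(\underbrace{m,\dots,m}_{k-1},m-1,1,0,\dots,0)
\]
is a weight of $W$. It is large unless $k=1$ and $m=2$, so $W\simeq\Sym^2V$. If $m=1$, then $W\simeq\ext kV$. In this case $k\leq2$, since otherwise $N\geq7$ and $2\dim W\geq2\binom N3>N(N+1)$.
\end{proof}

\subsection{Spectral uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:quaternionic}]
Let $\lambda$ be the common first eigenvalue of $g$ and $\bar g$, and let $E$ be the $\lambda$-eigenspace of $\Delta_g$. It is a self-dual $G$-module with no trivial summand, and $\dim E=\dim\bar E$. The two metrics have the same volume, hence the same measure. By Lemma~\ref{lem:trace}, it suffices to show that $E=\bar E$.

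We first exclude $\Sym^2V$ and its dual from $E$. By \eqref{eq:Laplacian} and Lemma~\ref{lem:Ebar}, the representations $V$ and $\Sym^2V$ each contribute a single eigenvalue of $\Delta_g$, namely $\sum_i\|X_ie\|^2$ and $\sum_i\|X_i(e\otimes e)\|^2$ respectively. The first one is positive, so it is at least $\lambda$. For every $X\in\fg$,
\[
\|X(e\otimes e)\|^2=2\|Xe\|^2+2|\langle Xe,e\rangle|^2\geq2\|Xe\|^2,
\]
so the second one is at least $2\lambda$. As $E$ is self-dual, it contains neither $\Sym^2V$ nor its dual.

Assume $n\geq2$. By Lemma~\ref{lem:small}, the only possible constituents of $E$ are $V$, $\ext2V$, their duals, and the adjoint representation. The last one has dimension $N^2-1$, so it occurs at most once. In fact it does not occur, because $\dim E$, $\dim V$ and $\dim\ext2V=nN$ are all divisible by $N$. The remaining four modules have multiplicity one in $L^2(M)$ and their sum is $\bar E$, by Lemma~\ref{lem:Ebar}. Hence $E\subset\bar E$, and equality follows by comparing dimensions.

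If $n=1$, then $(M,\bar g)$ is a round $5$-sphere and $\bar E\simeq V\oplus V^*$. The non-trivial irreducible representations of $\SU(3)$ of dimension at most $6$ are $V$, $\Sym^2V$ and their duals, so again $E=\bar E$.
\end{proof}

\end{document}
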